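\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\s}{{\mathfrak S}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mov}{\operatorname{mov}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The crossing number of random tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The crossing number of a tanglegram is the least number of crossings between matching edges in any of its layouts. It is NP-hard to compute, and for a uniformly random tanglegram of size $n$ only its order of magnitude $n^2$ was known. We show that its mean is $n^2/4 - n^{3/2}\log n/\sqrt{6\pi} + O(n^{3/2})$ and that its limiting distribution is, up to sign and scale, the convolution of two Airy distributions. Both facts follow from a structure theorem: up to an error of order $n^{3/2}$, the crossing number is determined by the path lengths of the two trees. The proof yields an algorithm with running time $O(n\log n)$ that misses the optimum by $o(n^{3/2})$ crossings on average. For two arbitrary trees joined by a random matching, we determine up to a constant factor how many crossings can be saved on average. Finally, we show that the uniform model lies exactly at a phase transition in Aldous's beta-splitting family.
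\end{abstract}

\maketitle

\section{Introduction}

A \emph{tanglegram} of size $n$ is formed by a left and a right rooted binary tree with $n$ leaves each, together with a perfect matching between the two sets of leaves. Tanglegrams are taken up to isomorphisms that fix both roots. In a \emph{layout}, the leaves are placed on two vertical lines, the trees are drawn without crossings on either side of the strip between these lines, and the matching edges are straight segments. Choosing a layout amounts to choosing an order of the two branches at each of the $2n-2$ internal vertices. The \emph{crossing number} $\crt(\T)$ of a tanglegram $\T$ is the smallest number of crossing pairs of matching edges in a layout of $\T$, see Figure~\ref{fig:layouts}.

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=0.5]
\newcommand{\tang}[5]{\begin{scope}[xshift=#1cm]
\draw (3,3)--(0,1.5)--(3,0); \draw (2,2.5)--(3,2); \draw (2,0.5)--(3,1);
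\draw (6,3)--(9,1.5)--(6,0); \draw (7,2.5)--(6,2); \draw (7,0.5)--(6,1);
\fill (0,1.5) circle (3pt); \fill (9,1.5) circle (3pt);
\foreach \y in {0,1,2,3} {\fill (3,\y) circle (3pt); \fill (6,\y) circle (3pt);}
\draw[dashed] (3,3)--(6,#2) (3,2)--(6,#3) (3,1)--(6,#4) (3,0)--(6,#5);
\end{scope}}
\tang{0}{2}{0}{3}{1}
\tang{12}{3}{1}{2}{0}
\end{tikzpicture}
\end{center}
\caption{Two layouts of a tanglegram with crossing number $1$.}\label{fig:layouts}
\end{figure}

Biologists use tanglegrams to compare phylogenies, for instance those of hosts and their parasites \cite{page}, and the number of crossings in a good layout is often read as a measure of disagreement between the trees (see \cite{devienne} for a critical discussion). Computing the crossing number is NP-hard \cite{fernau}, and under the Unique Games Conjecture it is hard to approximate within any constant factor \cite{buchin}.

The study of random tanglegrams began with their enumeration by Billey, Konvalinka and Matsen \cite{bkm}. Konvalinka and Wagner \cite{kw} then proved that the two halves of a uniformly random tanglegram are within total variation distance $O(n^{-1/2})$ of two independent random plane binary trees. This reduces questions about the two trees to classical ones. The crossing number, however, is a minimum over exponentially many layouts and involves the matching as well. Czabarka, Sz\'ekely and Wagner \cite{csw} showed that it is $\Theta(n^2)$, on average and with high probability, and left the constant open. Computations of Anderson et al.\ \cite{anderson} suggested that the constant is at least $0.055$. It is at most $\frac14$, since a random layout of any tanglegram has $\frac12\binom n2$ crossings on average. Special tanglegrams that come close to this upper bound were constructed in \cite{anderson,cls}.

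We show that the constant is $\frac14$, and we go on to find the second term and the limiting distribution. Let $P(T)$ be the sum of the depths of the leaves of a tree $T$. It is known as the \emph{external path length}, and in phylogenetics as the \emph{Sackin index}. The \emph{Airy distribution} is the law of $\sqrt 8$ times the area under a standard Brownian excursion; its mean is $\sqrt\pi$ and its second moment is $\frac{10}3$. All logarithms are natural unless a base is shown. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\T$ be a uniformly random tanglegram of size $n$, with halves $T$ and $S$. Then
\begin{equation}\label{eq:main}
\crt(\T) = \frac{n^2}{4} - \frac{\log n}{2\pi\sqrt6}\,\big(P(T)+P(S)\big) + n^{3/2}\,Y_n,
\end{equation}
where every moment of $|Y_n|$ is bounded as $n\to\infty$. Moreover,
\begin{equation}\label{eq:limit}
\frac{n^2/4-\crt(\T)}{n^{3/2}\log n} \longrightarrow \frac{\A_1+\A_2}{2\pi\sqrt6}
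\end{equation}
in distribution and with all moments, where $\A_1,\A_2$ are independent and Airy distributed.
\end{theorem}

In particular, the average crossing number turns out to be
$$\frac{n^2}{4} - \frac{n^{3/2}\log n}{\sqrt{6\pi}} + O(n^{3/2}).$$
Note that the matching enters \eqref{eq:main} only through the error term. To first order, the fluctuations of the crossing number record how unbalanced the two trees are.

Our second theorem covers all pairs of trees. We call
$$\Delta = \frac12\binom n2 - \crt(\T)$$
the \emph{deficit} of $\T$. If the two branches at an internal vertex $u$ of a tree $T$ have $a_u$ and $b_u$ leaves, we define the \emph{weight} of $u$ and the total weight of $T$ by
$$w_u = \sqrt{a_ub_u(a_u+b_u)}, \qquad W(T) = \sum_u w_u.$$

\begin{theorem}\label{thm:fixed}
There are absolute constants $C,c>0$ such that the following holds. If any two binary trees $T$ and $S$ with $n\geq3$ leaves are joined by a uniformly random matching, then
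$$\frac{1}{17}\big(W(T)+W(S)\big) \leq \E\Delta \leq C\big(W(T)+W(S)\big),$$
and $\PP\big(|\Delta-\E\Delta|\geq tn^{3/2}\big)\leq Ce^{-ct^2}$ for all $t\geq0$.
\end{theorem}

The proofs start from the fact that $\Delta$ is the maximum of a bilinear form in two vectors of signs. Czabarka, Liu and Sz\'ekely \cite{cls} used this form for the extremal problem and pointed out its similarity to the switching game of Gale and Berlekamp. If the drawing of one tree is frozen, the maximum over the other is easy to find. We show that for a random tanglegram the true maximum is essentially the \emph{sum} of the two one-sided maxima. For Gaussian bilinear forms, an upper bound of this type is known as Chevet's inequality \cite{chevet}. We need bounds in both directions, for a random permutation, and we obtain them by treating the vertices in order of decreasing weight.

This is done in Section~\ref{sec:fixed}, where Theorem~\ref{thm:fixed} is also proved. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. In Section~\ref{sec:conseq} we derive the mean, the variance and a fast algorithm for nearly optimal layouts. Section~\ref{sec:beta} deals with the beta-splitting family of random trees, which includes the Yule model.

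\section{Two fixed trees and a random matching}\label{sec:fixed}

We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ if $X\ll Y\ll X$. Implied constants are absolute in this section. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to vectors and matrices, which carry the standard entrywise inner product, while $\|X\|_{L^r}=(\E|X|^r)^{1/r}$ for a random variable $X$.

Fix plane binary trees $T$ and $S$ with $n\geq3$ leaves, numbered $1,\ldots,n$ from top to bottom. Join leaf $i$ of $T$ to leaf $\sigma(i)$ of $S$, where $\sigma$ is uniform in the symmetric group $\s_n$. For a vector $q$ and a matrix $M$, put $q^\sigma(i)=q(\sigma(i))$ and $M^\sigma(i,j)=M(\sigma(i),\sigma(j))$. Each object defined for $T$ has an analogue for $S$, which we mark with a prime. Replacing $\sigma$ by $\sigma^{-1}$ exchanges the roles of the two trees.

Number the internal vertices of $T$ so that $w_1\geq w_2\geq\cdots\geq w_{n-1}$, breaking ties by preorder. Let $A_k$ and $B_k$ be the sets of leaves in the two branches at vertex $k$, of sizes $a_k$ and $b_k$. We put $m_k=a_k+b_k$ and $d_k=\min(a_k,b_k)$. Then $P(T)=\sum_k m_k$ and
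\begin{equation}\label{eq:wmd}
\tfrac12 m_k^2d_k\leq w_k^2\leq m_k^2d_k.
\end{equation}

A drawing of $T$ is given by a vector $x\in\{\pm1\}^{n-1}$, where $x_k=1$ means that $A_k$ is drawn below $B_k$. Let $M_k$ be the antisymmetric matrix with entries $1$ on $A_k\times B_k$, $-1$ on $B_k\times A_k$, and $0$ elsewhere. The $(i,j)$ entry of $\sum_k x_kM_k$ is $1$ if leaf $i$ is drawn below leaf $j$, and $-1$ if it is drawn above. The layout given by $x$ and a drawing $y$ of $S$ therefore has $\frac12\binom n2-D(x,y)$ crossings, where
\begin{equation}\label{eq:D}
D(x,y)=\frac14\sum_{k,l}x_ky_l\big\langle M_k,(M'_l)^\sigma\big\rangle, \qquad\text{and so}\qquad \Delta=\max_{x,y}D(x,y).
\end{equation}

The vector of row sums of $M_k$ is
$$h_k=b_k\mathbf 1_{A_k}-a_k\mathbf 1_{B_k}.$$
Up to normalisation, these vectors are the Haar-like wavelets of the tree (see e.g.\ \cite{gorman}). Each of them has sum zero, and $\|h_k\|_2=w_k$. They are pairwise orthogonal, because $h_k$ is constant on the support of $h_l$ when $l$ is a descendant of $k$. A leaf drawn in position $j$ has the entry $\rho(j)=2j-n-1$ in $\sum_kx_kh_k$. Hence
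\begin{equation}\label{eq:rho}
\sum_kx_kh_k\text{ is a rearrangement of $\rho$ for every $x$,}\qquad \sum_kw_k^2=\|\rho\|_2^2=\frac{n^3-n}{3}.
\end{equation}
If $k$ is an ancestor of leaf $i$, then $|h_k(i)|$ is the size of the branch at $k$ that does not contain $i$. For fixed $i$ these branches are disjoint, so every nonempty set $J$ of internal vertices satisfies
\begin{equation}\label{eq:sup}
\Big\|\sum_{k\in J}x_kh_k\Big\|_\infty\leq\max_{k\in J}m_k\leq\min\Big(n,\sqrt2\max_{k\in J}w_k\Big).
\end{equation}

We first replace $D$ by the simpler form
$$Q(x,y)=\sum_{k,l}x_ky_lZ_{kl},\qquad Z_{kl}=\frac1{2n}\big\langle h_k,(h'_l)^\sigma\big\rangle.$$
For a single layout, this is the classical approximation of Kendall's rank correlation by Spearman's \cite{hajek}, but we need it for all layouts at once. Our error terms involve the parameters
$$U(T)=\sum_k\min(n,w_k),\qquad V(T)=\sum_k\sqrt{a_kb_k}.$$

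\begin{lemma}\label{lem:project}\
\begin{enumerate}
\item If the vectors $p$ and $q$ have sum zero, then $\E\langle p,q^\sigma\rangle^2=\|p\|_2^2\|q\|_2^2/(n-1)$.
\item We have $\big\|\max_{x,y}|D(x,y)-Q(x,y)|\big\|_{L^2}\ll V(T)V(S)/n$.
\item For every set $J$ of internal vertices, $\big(\sum_{k\in J}\sqrt{a_kb_k}\big)^2\ll n\sum_{k\in J}w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors with sum zero form the standard representation of $\s_n$. The antisymmetric matrices with row sums zero form its exterior square, of dimension $\binom{n-1}2$. Both are irreducible over $\mathbb C$ \cite[Proposition 3.12]{fulton}. By Schur's orthogonality relations, for two elements $p,q$ of either space, $\E\langle p,q^\sigma\rangle^2$ equals $\|p\|_2^2\|q\|_2^2$ divided by the dimension. This gives (1).

Write $M_k(i,j)=(h_k(i)-h_k(j))/n+N_k(i,j)$. Then $N_k$ is antisymmetric with row sums zero, so it is orthogonal to every matrix of the form $(q(i)-q(j))_{i,j}$. It follows that $\|N_k\|_2^2\leq\|M_k\|_2^2=2a_kb_k$ and
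$$\big\langle M_k,(M'_l)^\sigma\big\rangle=\frac2n\big\langle h_k,(h'_l)^\sigma\big\rangle+\big\langle N_k,(N'_l)^\sigma\big\rangle.$$
Thus $|D(x,y)-Q(x,y)|\leq\sum_{k,l}|\langle N_k,(N'_l)^\sigma\rangle|$. The $(k,l)$ term has $L^2$ norm $O\big(\sqrt{a_kb_ka'_lb'_l}/n\big)$, and (2) follows by summation.

For (3), observe that at most $n/t$ vertices have $d_k\geq t$. Indeed, they are the branching vertices of the tree formed by all vertices with at least $t$ leaves in their subtree, and this tree has at most $n/t$ leaves. Hence $\sum_k\sqrt{d_k}\leq\sum_{i\geq0}2^{(i+1)/2}2^{-i}n\ll n$. Since $a_kb_k\leq w_k\sqrt{d_k}$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Next we compute the gain from a single vertex when the drawing of the other tree is frozen. By \eqref{eq:rho}, the number
\begin{equation}\label{eq:psi}
\psi_k=\E\Big|\sum_ly_lZ_{kl}\Big|=\frac1{2n}\E|\langle h_k,\rho^\sigma\rangle|
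\end{equation}
depends neither on $y$ nor on $S$. Let $\xi=(\xi_1,\ldots,\xi_n)$ have independent entries that are uniform on $[-1,1]$. We may assume that $\sigma(i)$ is the rank of $\xi_i$ among these entries.

\begin{lemma}\label{lem:psi}
We have $\psi_k=\frac12\E|\langle h_k,\xi\rangle|+O(w_k/\sqrt n)=w_k/\sqrt{6\pi}+O(m_k)$.
\end{lemma}

\begin{proof}
Put $X=\langle h_k,\xi\rangle$. Since $\E(\xi_i\mid\sigma)=\rho(\sigma(i))/(n+1)$, the conditional expectation $Y=\E(X\mid\sigma)$ equals $\langle h_k,\rho^\sigma\rangle/(n+1)$. We have $\E X^2=w_k^2/3$, and $\E Y^2=nw_k^2/(3n+3)$ by Lemma~\ref{lem:project}(1). So $\E(X-Y)^2=w_k^2/(3n+3)$, and the first formula follows from $\psi_k=\frac{n+1}{2n}\E|Y|$.

For independent centred variables $X_i$ whose sum has variance $v$, the $L^1$ form of the Berry--Esseen theorem \cite[Chapter 4]{chen} gives
$$\E\Big|\sum_iX_i\Big|=\sqrt{2v/\pi}+O\Big(v^{-1}\sum_i\E|X_i|^3\Big).$$
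The summands of $X$ are bounded by $m_k$, so $\E|X|=w_k\sqrt{2/(3\pi)}+O(m_k)$. Finally, $w_k/\sqrt n\leq m_k$ by \eqref{eq:wmd}.
\end{proof}

We need two tail estimates for random permutations. Both are quick consequences of known inequalities.

\begin{lemma}\label{lem:tails}\
\begin{enumerate}
\item Let $F$ be a real function on $\s_n$ and let $L>0$. Suppose that for every $\sigma$ there is a vector $p$ with $\|p\|_2\leq L$ such that
$$F(\sigma)-F(\tilde\sigma)\leq\sum_{i:\,\sigma(i)\neq\tilde\sigma(i)}|p(i)|\qquad\text{for all }\tilde\sigma\in\s_n.$$
Then $\PP(|F-\E F|\geq tL)\ll e^{-ct^2}$ for $t\geq0$, with an absolute constant $c>0$.
\item Consider a family of at most $2^N$ pairs $(p,q)$ of vectors with sum zero, where $N\geq1$. Suppose that each pair satisfies $\|p\|_2\|q\|_2\leq\alpha_2\sqrt n$ and $\|p\|_\infty\|q\|_\infty\leq\alpha_\infty$. Then, for every $R\geq1$,
$$\Big\|\max_{(p,q)}|\langle p,q^\sigma\rangle|\Big\|_{L^2}\ll e^R\alpha_2\sqrt N+\frac{\alpha_\infty N}{R}.$$
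\end{enumerate}
\end{lemma}

\begin{proof}
Talagrand's inequality for permutations \cite[Theorem 5.1]{talagrand} states that every nonempty set $A\subseteq\s_n$ satisfies $\E\exp(\delta(\sigma,A)^2/16)\leq1/\PP(A)$, where
$$\delta(\sigma,A)=\sup_{\|p\|_2\leq1}\ \min_{\tilde\sigma\in A}\sum_{i:\,\sigma(i)\neq\tilde\sigma(i)}|p(i)|.$$
With $A=\{F\leq z\}$, it gives $\PP(F\leq z)\,\PP(F\geq z+tL)\leq e^{-t^2/16}$. Taking first $z$ and then $z+tL$ to be a median, we obtain (1) with the median in place of the mean. The two therefore differ by $O(L)$, and (1) follows.

For (2), we may assume that $\alpha_2,\alpha_\infty>0$. The permanent inequality of Carlen, Lieb and Loss \cite[Theorem 1.1]{cll} states that
$$\E\prod_if_i(\sigma(i))\leq\prod_i\Big(\frac1n\sum_jf_i(j)^2\Big)^{1/2}$$
for nonnegative functions $f_1,\ldots,f_n$. Take $f_i(j)=e^{\pm\lambda p(i)q(j)}$, where $0<\lambda\leq R/(2\alpha_\infty)$. As $e^z\leq1+z+e^Rz^2/2$ for $|z|\leq R$ and $q$ has sum zero, we obtain
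$$\E e^{\pm\lambda\langle p,q^\sigma\rangle}\leq\prod_i\Big(1+\frac{2e^R\lambda^2p(i)^2\|q\|_2^2}{n}\Big)^{1/2}\leq\exp(e^R\lambda^2\alpha_2^2).$$
So the maximum $Y$ in (2) satisfies $\E e^{\lambda Y}\leq e^B$ with $B=2N+e^R\lambda^2\alpha_2^2\geq2$. Then $\PP(\lambda Y\geq B+t)\leq e^{-t}$, whence $\|Y\|_{L^2}\ll B/\lambda$. Now choose $\lambda=\min\big(\sqrt N/\alpha_2,R/(2\alpha_\infty)\big)$.
\end{proof}

We now come to the central estimate. For each $i\geq0$ with $2^i<n$, define the \emph{block} $J_i=\{k<n:2^i\leq k<2^{i+1}\}$ and the numbers
$$\omega_i=2^iw_{2^i},\qquad\tau_i=n^{-3/2}\Big(\sum_{k\geq2^{i/2}}w_k^2\Big)^{1/2}.$$
By \eqref{eq:rho} and the monotonicity of the weights,
\begin{equation}\label{eq:dyadic}
\tau_i\leq1,\qquad\sum_i\omega_i\leq2W(T),\qquad\sum_i2^i\min(n,w_{2^i})\leq2U(T).
\end{equation}
The idea is that a vertex in block $i$ only needs to respond to the $2^{i/2}$ heaviest vertices of the other tree. If $\tau'_i$ is small, these vertices nearly determine the positions of the leaves. At the same time, they are too few to be tuned to the $2^i$ vertices of the block.

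For an integer $I\geq0$ with $2^I<n$, put
$$Q_I=\max_{x,y}\sum_{k,l<2^I}x_ky_lZ_{kl},\qquad\Psi_I=\sum_{k\geq2^I}(\psi_k+\psi'_k),$$
so that $Q_0=0$. The \emph{greedy layout} $(x^*,y^*)$ of level $I$ is constructed as follows. The signs with indices below $2^I$ are chosen to attain $Q_I$. Then, for $i=I,I+1,\ldots$ in turn and all $k\in J_i$, we set
\begin{equation}\label{eq:greedy}
x_k^*=\sgn\sum_{l<2^{i/2}}y^*_lZ_{kl},\qquad y_k^*=\sgn\sum_{l<2^{i/2}}x^*_lZ_{lk}.
\end{equation}
These sums only involve signs that have already been chosen. Ties and zero sums are resolved by any fixed rule.

\begin{lemma}\label{lem:key}
For every $R\geq1$, both $\|\Delta-Q_I-\Psi_I\|_{L^2}$ and $\|\Delta-D(x^*,y^*)\|_{L^2}$ are $O(\Err_{I,R})$, where
$$\Err_{I,R}=e^R\sum_{i\geq I}\Big(\omega_i\big(2^{-i/4}+\tau'_i\big)+\omega'_i\big(2^{-i/4}+\tau_i\big)\Big)+\frac{U(T)+U(S)}{R}+\frac{V(T)V(S)}{n}.$$
\end{lemma}

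\begin{proof}
Let $i\geq I$. The terms of $Q(x,y)$ with $\max(k,l)\in J_i$ split into four sums:
\begin{align*}
G_i&=\sum_{k\in J_i}\ \sum_{l<2^{i/2}}x_ky_lZ_{kl}, & H_i&=\sum_{k\in J_i}\ \sum_{2^{i/2}\leq l<2^{i+1}}x_ky_lZ_{kl},\\
G'_i&=\sum_{l\in J_i}\ \sum_{k<2^{i/2}}x_ky_lZ_{kl}, & H'_i&=\sum_{l\in J_i}\ \sum_{2^{i/2}\leq k<2^{i}}x_ky_lZ_{kl}.
\end{align*}
We estimate $G_i$ and $H_i$. The same arguments apply to $G'_i$ and $H'_i$ with the trees exchanged. Both $G_i$ and $H_i$ are of the form $\langle p,q^\sigma\rangle$, where $p=\sum_{k\in J_i}x_kh_k$ and $q=\frac1{2n}\sum_ly_lh'_l$ with $l$ in the respective range. By orthogonality and \eqref{eq:sup},
$$\|p\|_2\leq2^{-i/2}\omega_i,\qquad\|p\|_\infty\ll\min(n,w_{2^i}),\qquad\|q\|_\infty\leq\tfrac12.$$

In the case of $H_i$, we also have $\|q\|_2\leq\tau'_i\sqrt n$, and at most $N=3\cdot2^i$ signs are involved. Lemma~\ref{lem:tails}(2) yields
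\begin{equation}\label{eq:H}
\Big\|\max_{x,y}|H_i|\Big\|_{L^2}\ll e^R\omega_i\tau'_i+\frac{2^i\min(n,w_{2^i})}{R}.
\end{equation}

For $G_i$, fix $y$ and consider
$$F_{i,y}(\sigma)=\max_xG_i=\sum_{k\in J_i}\Big|\sum_{l<2^{i/2}}y_lZ_{kl}\Big|.$$
This function satisfies the hypothesis of Lemma~\ref{lem:tails}(1) with $L=2^{-i/2}\omega_i$: take the vector $p$ that attains the maximum at $\sigma$, and use $\|q\|_\infty\leq\frac12$. As $y$ varies, at most $2^{2^{i/2}}$ different functions arise. A union bound therefore gives
$$\Big\|\max_y|F_{i,y}-\E F_{i,y}|\Big\|_{L^2}\ll2^{i/4}L=2^{-i/4}\omega_i.$$
By Lemma~\ref{lem:project}(1), the sum $\sum_{l\geq2^{i/2}}y_lZ_{kl}$ has $L^2$ norm at most $w_k\tau'_i$. Comparing with \eqref{eq:psi}, we see that $\E F_{i,y}$ differs from $\sum_{k\in J_i}\psi_k$ by at most $\omega_i\tau'_i$, for every $y$. Thus
\begin{equation}\label{eq:G}
\Big\|\max_y\Big|F_{i,y}-\sum_{k\in J_i}\psi_k\Big|\Big\|_{L^2}\ll\omega_i\big(2^{-i/4}+\tau'_i\big).
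\end{equation}

Let $\eta$ be the sum of $\max_{x,y}|D-Q|$ and of the maxima in \eqref{eq:H} and \eqref{eq:G} and their primed analogues, over all $i\geq I$. Lemma~\ref{lem:project}(2) and \eqref{eq:dyadic} show that $\|\eta\|_{L^2}\ll\Err_{I,R}$. Every layout satisfies $G_i\leq F_{i,y}$ and $G'_i\leq F'_{i,x}$. By \eqref{eq:greedy}, the greedy layout satisfies all these inequalities with equality, and it also attains $Q_I$. Therefore
$$Q_I+\Psi_I-\eta\leq D(x^*,y^*)\leq\Delta\leq Q_I+\Psi_I+\eta,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Lemma~\ref{lem:psi} and \eqref{eq:wmd} give $\Psi_0\ll W(T)+W(S)$. The same bound holds for $\Err_{0,1}$, by \eqref{eq:dyadic}, the inequality $U\leq W$ and Lemma~\ref{lem:project}(3). So the upper bound follows from Lemma~\ref{lem:key}.

For the lower bound, keep the original drawing of $S$ in \eqref{eq:D} and optimise $x$. This gives
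$$\Delta\geq\frac12\sum_k\Big|\sum_{i\in A_k}\sum_{j\in B_k}\sgn(\xi_i-\xi_j)\Big|.$$
We may assume that $a_k\leq b_k$. Given $(\xi_i)_{i\in A_k}$, the inner double sum has mean $b_kX$, where $X=\sum_{i\in A_k}\xi_i$. Since $\E X^2=a_k/3$ and $\E X^4\leq3(\E X^2)^2$, H\"older's inequality gives $\E|X|\geq(\E X^2)^{3/2}(\E X^4)^{-1/2}\geq\sqrt{a_k}/3$. Moreover, $b_k\sqrt{a_k}\geq w_k/\sqrt2$. By Jensen's inequality, $\E\Delta\geq W(T)/(6\sqrt2)$. The same holds for $S$, and $12\sqrt2<17$.

Finally, changing $j$ values of $\sigma$ changes the number of crossings of each layout by at most $jn$. So Lemma~\ref{lem:tails}(1) applies to $\Delta$ with $p=(n,\ldots,n)$ and $L=n^{3/2}$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first work in the \emph{product model}, in which $T$ and $S$ are uniformly random plane binary trees with $n$ leaves, $\sigma$ is uniform, and the three are independent. In this section and the next, $\E$ and $\|\cdot\|_{L^r}$ refer to this model unless the trees are fixed. Implied constants may depend on $r$.

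The number of plane binary trees with $n$ leaves is
$$C_n=\frac1n\binom{2n-2}{n-1}=\frac{4^{n-1}}{\sqrt\pi\,n^{3/2}}\big(1+O(n^{-1})\big).$$
The root branches of a random tree with $m$ leaves thus have sizes $a$ and $b=m-a$ with probability
\begin{equation}\label{eq:split}
\frac{C_aC_b}{C_m}=\frac1{4\sqrt\pi}\Big(\frac m{ab}\Big)^{3/2}\big(1+O(d^{-1})\big)\ll d^{-3/2},\qquad d=\min(a,b).
\end{equation}
For a function $f(a,b)$, let $\bar f(m)$ be its mean under this distribution. The following lemma bounds all moments of the additive parameters that we need. It is proved by the usual argument for Khasminskii's lemma.

\begin{lemma}\label{lem:additive}
Suppose that $0\leq f(a,b)\leq\mu$ for $a+b\leq n$, and that $\bar f(m)\leq\mu m^{2/3}n^{-7/6}$ for $2\leq m\leq n$. Then $X=\sum_kf(a_k,b_k)$ satisfies $\|X\|_{L^r}\ll\mu$ for every $r\geq1$.
\end{lemma}

\begin{proof}
In a random plane binary tree with $\nu$ leaves, the expected number of vertices with exactly $m$ leaves in their subtree is
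\begin{equation}\label{eq:fringe}
\frac{(\nu-m+1)C_{\nu-m+1}C_m}{C_\nu}\ll\nu^{3/2}m^{-3/2}(\nu-m+1)^{-1/2}.
\end{equation}
For $\nu\leq n$, the sum of $f$ over such a tree therefore has mean
$$\ll\mu n^{-7/6}\nu^{3/2}\sum_{m\leq\nu}m^{-5/6}(\nu-m+1)^{-1/2}\ll\mu(\nu/n)^{7/6}\leq\mu\nu/n.$$
Now reveal the branch sizes at the internal vertices of $T$ one at a time in preorder, and let $f_1,f_2,\ldots$ be the corresponding values of $f$. After $j$ steps, the unexplored subtrees are independent uniform trees of known sizes, with at most $n$ leaves in total. Hence the conditional mean of $f_j+f_{j+1}+\cdots$ given the first $j$ steps is at most $C\mu$, for an absolute constant $C$. For an integer $r$, we have
$$X^r\leq r!\sum_{j_1\leq\cdots\leq j_r}f_{j_1}\cdots f_{j_r}.$$
Taking conditional expectations and summing over $j_r,j_{r-1},\ldots,j_1$ in turn gives $\E X^r\leq r!(C\mu)^r$.
\end{proof}

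\begin{lemma}\label{lem:catalan}
For every $r\geq1$, the following estimates hold:
\begin{enumerate}
\item $\|P(T)\|_{L^r}\ll n^{3/2}$;
\item $\big\|W(T)-\frac{\log n}{2\sqrt\pi}P(T)\big\|_{L^r}\ll n^{3/2}$;
\item $\|\Err_{I,R}\|_{L^r}\ll n^{3/2}\big(e^R2^{-I/4}+R^{-1}\big)+n^{4/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r\geq2$. Write $m=a+b$ and $w=\sqrt{abm}$. Since $m(1+\log(n/m))\ll m^{2/3}n^{1/3}$, Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:logs}
\Big\|\sum_km_k\big(1+\log(n/m_k)\big)\Big\|_{L^r}\ll n^{3/2},
\end{equation}
which implies (1). By \eqref{eq:split},
$$\bar w(m)=\frac m{4\sqrt\pi}\sum_{a+b=m}\Big(\frac1a+\frac1b\Big)\big(1+O(d^{-1})\big)=\frac{m\log m}{2\sqrt\pi}+O(m).$$
In view of \eqref{eq:logs}, it follows that (2) holds with $\sum_k\bar w(m_k)$ in place of $W(T)$. Listed in preorder, the differences $w_k-\bar w(m_k)$ are martingale differences. By \eqref{eq:rho}, the sum of their squares is $O\big(n^3+P(T)\,n\log^2n\big)$, which has $L^{r/2}$ norm $O(n^3)$ by (1). Burkholder's inequality now shows that their sum has $L^r$ norm $O(n^{3/2})$. This proves (2).

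For (3), we apply Lemma~\ref{lem:additive} three more times, using \eqref{eq:wmd} and \eqref{eq:split}. The function $f=\min(n,w)$ is at most $n^{1/3}m^{2/3}d^{1/3}$, so $\bar f(m)\ll n^{1/3}m^{2/3}$. The function $f=\sqrt{ab}$ has $\bar f(m)\ll\sqrt m\log m\ll m^{2/3}$. Hence
$$\|U(T)\|_{L^r}\ll n^{3/2},\qquad\|V(T)\|_{L^r}\ll n^{7/6}.$$
Lastly, let $f$ be the indicator of $w\geq t$, where $0<t\leq n^{3/2}$. As $w\geq t$ implies $d\geq t^2/m^2$, we have $\bar f(m)\ll m/t$. So the number of vertices of weight at least $t$ has $L^{r+1}$ norm $O(n^{3/2}/t)$. By Markov's inequality,
$$\PP\big(w_k\geq\lambda n^{3/2}/k\big)\ll\lambda^{-r-1}$$
for $0<\lambda\leq k$, and this probability is zero for $\lambda>k$. Therefore $\|w_k\|_{L^r}\ll n^{3/2}/k$. It follows that
$$\|\omega_i\|_{L^r}\ll n^{3/2},\qquad\|\tau_i\|_{L^r}^2\leq n^{-3}\sum_{k\geq2^{i/2}}\|w_k\|_{L^r}^2\ll2^{-i/2}.$$
Since $T$ and $S$ are independent, these estimates combine to give (3).
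\end{proof}

It remains to pass from the product model to uniformly random tanglegrams. The total variation bound of \cite{kw} concerns the two trees only, so we need a further comparison that includes the matching. As in \cite[Section 4]{kw}, we weight each tanglegram by its number of automorphisms. Let $\E^*$ denote expectation when a tanglegram of size $n$ is chosen uniformly, and $(T,S,\sigma)$ is chosen uniformly among the triples that represent it.

\begin{lemma}\label{lem:transfer}
Every function $X$ of the triple $(T,S,\sigma)$ satisfies $\E^*|X|\ll\|X\|_{L^2}$.
\end{lemma}

\begin{proof}
In the product model, label the matching edges at random by $1,\ldots,n$, pass the labels to the leaves, and forget the plane structure. Every leaf-labelled binary tree has $2^{n-1}$ plane versions, so we obtain two independent uniform leaf-labelled trees. Tanglegrams are the orbits of $\s_n$ on such pairs. If $\Gamma$ is the stabiliser of the pair, then its orbit has $n!/|\Gamma|$ elements. Hence
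$$\E^*|X|=\frac{\E(|\Gamma|\,|X|)}{\E|\Gamma|}\leq\big(\E|\Gamma|^2\big)^{1/2}\|X\|_{L^2},$$
and it suffices to show that $\E|\Gamma|^2$ is bounded.

Let $\mov(g)$ be the number of labels moved by $g\in\s_n$, and suppose that exactly $k$ labels are moved by at least one element of $\Gamma$. Being a group of automorphisms of a binary tree, $\Gamma$ is a $2$-group. Its order divides $k!$, so $|\Gamma|\leq2^k$. Each of the $k$ labels is moved by at least half of the elements of $\Gamma$. By convexity, the average of $4^{\mov(g)}$ over $\Gamma$ is at least $2^k$, and so
$$|\Gamma|^2\leq\sum_{g\in\Gamma}4^{\mov(g)}.$$

Billey, Konvalinka and Matsen \cite{bkm} proved that a permutation $g$ with cycle lengths $\lambda_1\geq\cdots\geq\lambda_t$ fixes exactly
$$\prod_{i=2}^t\big(2(\lambda_i+\cdots+\lambda_t)-1\big)$$
leaf-labelled binary trees if all $\lambda_i$ are powers of $2$, and none otherwise. The total number of trees is $\prod_{i<n}(2i-1)$. Divide $\{1,\ldots,n\}$ into consecutive intervals of lengths $\lambda_t,\ldots,\lambda_1$. Then $\PP(g\in\Gamma)\leq\prod_i(2i-1)^{-2}$, where $i$ runs over the numbers that are not the last element of their interval.

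Let $c_\ell$ be the number of cycles of length $\ell$. There are $(n!/c_1!)\prod_{\ell\geq2}(\ell^{c_\ell}c_\ell!)^{-1}$ permutations of this cycle type, and $n!/c_1!$ is the product of all elements of the intervals of length at least $2$. Such an interval $\{j+1,\ldots,j+\ell\}$ contributes to our bound on $(n!/c_1!)\,\PP(g\in\Gamma)$ the factor
$$(j+\ell)\prod_{i=j+1}^{j+\ell-1}\frac i{(2i-1)^2}\leq\frac{j+\ell}{(j+1)\cdots(j+\ell-1)}\leq\frac2{(\ell-2)!}.$$
Summing over all cycle types, we obtain
$$\E|\Gamma|^2\leq\sum_{g\in\s_n}4^{\mov(g)}\,\PP(g\in\Gamma)\leq\prod_{\ell\geq2}\sum_{c\geq0}\frac1{c!}\Big(\frac{2\cdot4^\ell}{\ell(\ell-2)!}\Big)^c=\exp\Big(\sum_{\ell\geq2}\frac{2\cdot4^\ell}{\ell(\ell-2)!}\Big),$$
which is a finite constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $Y_n$ by \eqref{eq:main}, and consider the product model. By Theorem~\ref{thm:fixed}, we have $\|\Delta-\E(\Delta\mid T,S)\|_{L^r}\ll n^{3/2}$. Lemma~\ref{lem:key} with $I=0$ and $R=1$, together with Lemma~\ref{lem:psi}, gives
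$$\E(\Delta\mid T,S)=\frac{W(T)+W(S)}{\sqrt{6\pi}}+O\big(\Err_{0,1}+P(T)+P(S)\big).$$
Lemma~\ref{lem:catalan} now shows that
$$\Big\|\Delta-\frac{\log n}{2\pi\sqrt6}\big(P(T)+P(S)\big)\Big\|_{L^r}\ll n^{3/2}$$
for every $r$. As $\crt(\T)=n^2/4-n/4-\Delta$, all moments of $|Y_n|$ are bounded in the product model. By Lemma~\ref{lem:transfer} applied to $|Y_n|^r$, they are also bounded under $\E^*$. This is the first statement.

For a random plane binary tree, $P(T)/n^{3/2}$ converges in distribution to the Airy distribution, see \cite{blum}. By \cite[Theorem 1]{kw}, the laws of the pair of tree shapes in our two models are at total variation distance $O(n^{-1/2})$. So $n^{-3/2}(P(T),P(S))$ converges in distribution to $(\A_1,\A_2)$ for uniformly random tanglegrams as well. All its moments are bounded, by Lemmas~\ref{lem:catalan}(1) and~\ref{lem:transfer}. Together with \eqref{eq:main}, this proves \eqref{eq:limit} and the convergence of moments.
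\end{proof}

\section{Consequences of the main theorems}\label{sec:conseq}

We begin with the mean and the variance.

\begin{corollary}\label{cor:mean}
The crossing number of a uniformly random tanglegram of size $n$ has mean
$$\frac{n^2}4-\frac{n^{3/2}\log n}{\sqrt{6\pi}}+O(n^{3/2}),$$
and its variance is asymptotically equal to $\frac{10-3\pi}{36\pi^2}\,n^3\log^2n$.
\end{corollary}

\begin{proof}
Multiply the left side of \eqref{eq:fringe}, with $\nu=n$, by $m$ and sum over $m\geq2$. This gives the classical formula $\E P(T)=4^{n-1}/C_n-n=\sqrt\pi\,n^{3/2}+O(n)$. By \cite[Theorem 1]{kw}, the two models can be coupled so that the tree shapes agree with probability $1-O(n^{-1/2})$. The second moment of $P(T)$ is $O(n^3)$ in both, so the Cauchy--Schwarz inequality yields $\E^*P(T)=\E P(T)+O(n^{5/4})$. The mean now follows from \eqref{eq:main}. The variance follows from \eqref{eq:limit}, since the Airy distribution has variance $\frac{10}3-\pi$.
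\end{proof}

Although the layout problem is hard in the worst case, the greedy layout solves a random instance up to an error of smaller order than the error term in \eqref{eq:main}.

\begin{corollary}\label{cor:algorithm}
There is a randomised algorithm that computes a layout of any tanglegram of size $n$ with $O(n\log n)$ arithmetic operations, and whose output on a uniformly random tanglegram $\T$ exceeds $\crt(\T)$ by $O(n^{3/2}/\log\log n)$ crossings on average.
\end{corollary}

\begin{proof}
Assume that $n$ is large. First order the two branches at each internal vertex at random. The result is a uniformly chosen triple $(T,S,\sigma)$ representing the input. Then return the greedy layout of level $I$, where $I$ is the largest integer with $2^I\leq\frac14\log_2n$.

Sorting the vertices by $w_k^2$ takes $O(n\log n)$ operations. Any signed sum $q$ of vectors $h'_l$ can be computed in one pass from the root of $S$ to its leaves. All the products $\langle h_k,q^\sigma\rangle$ are then obtained in one pass from the leaves of $T$ to its root. So each of the $O(\log n)$ steps \eqref{eq:greedy} costs $O(n)$, and the numbers $Z_{kl}$ with $k,l<2^I$ cost $O(n\log n)$. The maximum $Q_I$ is found by trying at most $\sqrt n$ choices of signs.

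By Lemmas~\ref{lem:transfer} and~\ref{lem:key}, the average excess is $\E^*\big(\Delta-D(x^*,y^*)\big)\ll\|\Err_{I,R}\|_{L^2}$. With $R=I/8$, Lemma~\ref{lem:catalan}(3) bounds this by $O(n^{3/2}/I)$.
\end{proof}

Theorem~\ref{thm:fixed} also tells us exactly which trees lead to the constant $\frac14$.

\begin{corollary}\label{cor:quarter}
Let $T_n$ and $S_n$ be given binary trees with $n$ leaves, joined by a uniformly random matching. The crossing number divided by $n^2$ tends to $\frac14$ in probability if and only if the average depth of a leaf is $o(n)$ in both trees.
\end{corollary}

\begin{proof}
Since $0\leq\Delta\leq n^2$, the first condition is equivalent to $\E\Delta=o(n^2)$, and thus to $W(T_n)+W(S_n)=o(n^2)$. Every tree satisfies $\sum_ka_kb_k=\binom n2$. So \eqref{eq:wmd} and the Cauchy--Schwarz inequality give $P(T)/\sqrt2\leq W(T)\leq n\sqrt{P(T)}$, and the claim follows.
\end{proof}

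\section{The beta-splitting model}\label{sec:beta}

Several standard models of random phylogenies belong to a family introduced by Aldous \cite{aldous}. Fix $\beta>-2$, and put $\gamma_a=\Gamma(a+\beta+1)/a!\sim a^\beta$, where $\Gamma$ now denotes the gamma function. In a \emph{beta-splitting tree} with $m\geq2$ leaves, the root branches have sizes $a$ and $m-a$ with probability proportional to $\gamma_a\gamma_{m-a}$, for $1\leq a<m$. Given their sizes, they are independent beta-splitting trees. The value $\beta=0$ gives the Yule model, and $\beta=-\frac32$ gives the uniform plane trees of Section~\ref{sec:main}. We show that the crossing number behaves quite differently on the two sides of $-\frac32$.

Let $\kappa_d=\E|\xi_1+\cdots+\xi_d|\leq\sqrt d$, where the $\xi_i$ are again independent and uniform on $[-1,1]$. In this section, implied constants may depend on $\beta$ and on fixed exponents.

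\begin{theorem}\label{thm:beta}
Let $T$ and $S$ be independent beta-splitting trees with $n$ leaves, joined by a uniformly random matching.
\begin{enumerate}
\item If $\beta>-\frac32$, then the sequence $(n^{-3/2}w_k)_{k\geq1}$, padded with zeros, converges in distribution in $\ell^1$ to a random sequence $(s_k)$, and
$$\frac\Delta{n^{3/2}}\longrightarrow\frac12\sup_{x_k,y_l\in\{\pm1\}}\ \sum_{k,l\geq1}x_ky_l\,s_ks'_l\,g_{kl}$$
in distribution. Here $(s'_l)$ is a copy of $(s_k)$, the $g_{kl}$ are standard normal variables, and the two sequences and all the $g_{kl}$ are independent.
\item If $-2<\beta<-\frac32$, then $\E P(T)\asymp n^{-\beta}$ and
$$\E\big|\Delta-c_\beta\big(P(T)+P(S)\big)\big|=o(n^{-\beta}),\qquad\text{where}\quad c_\beta=\frac{\sum_{d\geq1}\gamma_d\kappa_d}{2\sum_{d\geq1}\gamma_d}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $\theta>1$, we have $m_k^\theta-a_k^\theta-b_k^\theta\asymp d_km_k^{\theta-1}$. The sum of the left sides telescopes to $n^\theta-n$, so every tree satisfies
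\begin{equation}\label{eq:telescope}
\sum_kd_km_k^{\theta-1}\asymp n^\theta.
\end{equation}
Let $\E_m$ refer to the root split of a tree with $m$ leaves, and let $d$ be the size of the smaller branch. For $j\leq m/2$, the probability that $d=j$ is of order $j^\beta/\sum_{i\leq m/2}i^\beta$. Hence $\E_md^p\asymp m^{\max(p,-\beta-1)-1}\,\E_md$ for every real $p\neq-\beta-1$. Conditioning on the size of the subtree at each vertex, in preorder, and using \eqref{eq:telescope}, we obtain
\begin{equation}\label{eq:betasum}
\E\sum_kd_k^pm_k^q\asymp n^\theta\qquad\text{if } p\neq-\beta-1\text{ and }\theta=q+\max(p,-\beta-1)>1.
\end{equation}
In particular, by \eqref{eq:wmd},
\begin{equation}\label{eq:wr}
\E\sum_kw_k^r\ll n^{3r/2}\qquad\text{if }r>\max\big(\tfrac23,-2\beta-2\big).
\end{equation}

Suppose first that $\beta>-\frac32$, so that \eqref{eq:wr} holds for some $r<1$. The model is sampling consistent: if the leaves of a tree of size $n+1$ are labelled at random, the labels $1,\ldots,n$ induce a randomly labelled beta-splitting tree of size $n$ \cite{aldous,mccullagh}. We may therefore couple the labelled trees of all sizes so that each is induced by the next. For labels $i\neq j$, consider the branch containing $i$ at the last common ancestor of $i$ and $j$. The indicators that the other labels lie in this branch form an exchangeable sequence, so their averages converge almost surely. Thus the weight of this ancestor, divided by $n^{3/2}$, converges almost surely.

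Now fix $N$ and $\varepsilon\in(0,1)$, and discard all vertices except the $N-1$ last common ancestors of pairs of distinct labels in $\{1,\ldots,N\}$. By \eqref{eq:wr}, the vertices of weight less than $\varepsilon n^{3/2}$ have expected total weight $O(\varepsilon^{1-r}n^{3/2})$. The remaining vertices have total weight at most $n^{3/2}/\varepsilon$, by \eqref{eq:rho}. Each of them has $d_k\geq\varepsilon^2n$, so it is discarded with conditional probability at most $2(1-\varepsilon^2)^N$. The expected discarded weight, divided by $n^{3/2}$, therefore tends to $0$ as $N\to\infty$, uniformly in $n\geq N$. Sorting does not increase $\ell^1$ distances, so $(n^{-3/2}w_k)$ converges in probability in $\ell^1$.

By passing to almost surely convergent subsequences and conditioning on the trees, it suffices to prove the limit law for deterministic trees whose normalised weights converge in $\ell^1$ to $(s_k)$ and $(s'_l)$. By Lemma~\ref{lem:project}(3), we have $V(T)\leq Kn+O\big((n\sum_{k>K}w_k)^{1/2}\big)$ for every $K$. So $V(T)$ and $V(S)$ are $o(n^{5/4})$, and Lemma~\ref{lem:project}(2) allows us to replace $D$ by $Q$. By Lemma~\ref{lem:project}(1), $\E|Z_{kl}|\ll n^{-3/2}w_kw'_l$. Hence $n^{-3/2}\sum_{\max(k,l)>K}\E|Z_{kl}|$ tends to $0$ as $K\to\infty$, uniformly in $n$. The limiting series can be truncated in the same way.

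It remains to show that the variables $n^{-3/2}Z_{kl}$ with $k,l\leq K$ converge jointly to $\frac12s_ks'_lg_{kl}$. Their linear combination with coefficients $t_{kl}$ equals $\sum_ic(i,\sigma(i))$, where
$$c(i,j)=\frac1{2n^{5/2}}\sum_{k,l\leq K}t_{kl}h_k(i)h'_l(j)=O(n^{-1/2}).$$
This array has row and column sums zero. By orthogonality, the variance $\frac1{n-1}\sum_{i,j}c(i,j)^2$ of the combination tends to $\frac14\sum_{k,l}(t_{kl}s_ks'_l)^2$. If this limit is zero, there is nothing to prove. Otherwise $\max c(i,j)^2$ is negligible compared with the variance, and Hoeffding's combinatorial central limit theorem \cite{hoeffding} gives asymptotic normality. This proves (1).

Now suppose that $\theta=-\beta$ lies in $(\frac32,2)$. By \eqref{eq:betasum},
$$\E P(T)\asymp\E W(T)\asymp n^\theta,\qquad\E V(T)\asymp n^{\theta-1/2}.$$
Also, \eqref{eq:wr} holds for some $r<2$. Since $w_k\leq n^{3/2}/\sqrt k$ by \eqref{eq:rho}, we get
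$$\E\tau_i^2\leq n^{-3}\big(2^{-i/4}n^{3/2}\big)^{2-r}\,\E\sum_kw_k^r\ll2^{-2\delta i},\qquad\delta=\frac{2-r}8.$$
By independence, the bound $\omega_i\leq2^in^{3/2}$ and \eqref{eq:dyadic}, we have for every $j$
$$\E\sum_i\omega_i\big(2^{-i/4}+\tau'_i\big)\ll\sum_i2^{-\delta i}\,\E\omega_i\ll2^jn^{3/2}+2^{-\delta j}n^\theta.$$
So this mean is $o(n^\theta)$. Furthermore, $U\leq W$ and $\E\big(V(T)V(S)\big)/n\ll n^{2\theta-2}=o(n^\theta)$. It follows that $\limsup_nn^{-\theta}\,\E\Err_{0,R}\ll1/R$. As $R$ is arbitrary, Lemma~\ref{lem:key} gives $\E|\Delta-\Psi_0|=o(n^\theta)$.

To evaluate $\Psi_0$, assume that $a_k=d_k$ and write $h_k=m_k\mathbf 1_{A_k}-d_k\mathbf 1_{A_k\cup B_k}$. Lemma~\ref{lem:psi} shows that
$$\psi_k=\tfrac12m_k\kappa_{d_k}+O\big(d_k\sqrt{m_k}+w_k/\sqrt n\big).$$
The error terms add up to $O(n^{3/2})$, by \eqref{eq:telescope} and because $W(T)\leq n^2$. Listed in preorder, the terms $m_k(\kappa_{d_k}-\E_{m_k}\kappa_d)$ are martingale differences. Their sum has variance at most $\E\sum_km_k^2d_k\leq n^3$. Finally, $\E_m\kappa_d\to2c_\beta$ as $m\to\infty$ by dominated convergence: the ratio $\gamma_{m-j}/\gamma_m$ is bounded for $j\leq m/2$ and tends to $1$ for fixed $j$, and $\sum_j\gamma_j\sqrt j$ is finite. So for every $\varepsilon>0$, the sum $\frac12\sum_km_k\E_{m_k}\kappa_d$ differs from $c_\beta P(T)$ by at most $\varepsilon P(T)+O_\varepsilon(n)$. Thus $\E|\sum_k\psi_k-c_\beta P(T)|=o(n^\theta)$, and (2) follows.
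\end{proof}

\begin{remark}
A rough count explains the three regimes. For $\beta<-1$, the number of branches with between $d$ and $2d$ leaves that are attached to subtrees of size of order $n$ is about $(n/d)^{-\beta-1}$. Moving such a branch to its better side saves about $n\sqrt d$ crossings, so together they save about $n^{-\beta}d^{\beta+3/2}$. For $\beta>-\frac32$, a few large branches dominate, and the randomness of the matching survives in the limit. For $\beta<-\frac32$, the branches of bounded size dominate. In the uniform case, each dyadic range of $d$ saves an amount of order $n^{3/2}$, which accounts for the logarithm in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
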